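\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\om}{\omega}
\newcommand{\omh}{\widehat{\omega}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Zero sequences and factorization for arbitrary weights]{Zero sequences and factorization for Bergman spaces induced by arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
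We determine all weights $\om$ on the unit disc for which Luecking's theorem on zero sets, including its statement on division, holds in the Bergman space $A^p_\om$. For $p>1$ the condition is that multiplication by a single Blaschke factor be uniformly bounded below. For $p=2$ this means that the Bergman metric is dominated by the hyperbolic metric. For $p\le1$ one has to test on separated sets of zeros, and single zeros do not suffice. The same conditions give Horowitz's factorization, whether or not the polynomials are dense. For a radial weight we prove that all subsets of zero sets are zero sets if and only if the weight is doubling. We also construct a radial weight for which the factorization fails.
\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\Hcal(\D)$ for the analytic functions on the unit disc $\D$, and $dA$ for the area measure normalized by $A(\D)=1$. By a weight we mean a non-negative $\om\in L^1(\D)$ that is positive on a set of positive measure, and we put $\om(E)=\int_E\om\,dA$. For $0<p<\infty$ the weighted Bergman space is $A^p_\om=\Hcal(\D)\cap L^p_\om$, where
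$$
\|f\|^p=\|f\|^p_{L^p_\om}=\int_\D|f|^p\om\,dA.
$$
The integral means of $f$ on the circle $|z|=r$ are denoted by $M_p(r,f)$, and $\Zcal(f)$ is the sequence of zeros of $f\not\equiv0$ in $\D$, repeated according to multiplicity. A sequence $Z$ is a \emph{zero set} for $A^p_\om$ if $Z=\Zcal(f)$ for some nonzero $f\in A^p_\om$. Further,
$$
\vp_a(z)=\frac{a-z}{1-\overline az},\qquad \rho(a,z)=|\vp_a(z)|,\qquad \Delta(a,r)=\{z:\rho(a,z)<r\},
$$
and $\rho(z,S)=\inf_{a\in S}\rho(a,z)$. A set $S$ is $\delta$-separated if $\rho(a,b)\ge\delta$ for all distinct $a,b\in S$.

For the standard weights, Horowitz proved that subsets of zero sets are zero sets \cite{H1} and that $A^p_\om=A^{p_1}_\om\cdot A^{p_2}_\om$ when $1/p=1/p_1+1/p_2$ \cite{H2}. Luecking \cite{L} described the zero sets by means of the functions
$$
\psi_Z(z)=\prod_{a\in Z}\overline a\vp_a(z)e^{1-\overline a\vp_a(z)},\qquad
W_Z(z)=\exp\left(\frac{|z|^2}2\sum_{a\in Z}\frac{(1-|a|^2)^2}{|1-\overline az|^2}\right),
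$$
which are defined if $\sum_{a\in Z}(1-|a|)^2<\infty$. The factor of $\psi_Z$ corresponding to $a=0$ is to be read as $z$. Horowitz's results were extended to other weights in \cite{HS,PR}, and related results for growth spaces can be found in \cite{BKN,Kh}.

The most general versions of these theorems known to us are due to Korhonen and R\"atty\"a \cite[Theorems~1, 4 and~5]{KR}. They concern two classes of weights. The class $B_\infty$ consists of the almost everywhere positive weights such that, for some $q>1$,
\begin{equation}\label{eq:Bq}
\int_R\om(z)(1-|z|^2)^{2q}\,dA(z)\left(\int_R\om^{-\frac1{q-1}}\,dA\right)^{q-1}\lesssim A(R)^{2q}
\end{equation}
for all Carleson squares $R$. For a radial weight we set $\omh(r)=\int_r^1\om(s)\,ds$, and always assume that $0<\omh(r)<\infty$ for $0\le r<1$. It belongs to the class $\DD$ if $\omh(r)\lesssim\omh(\frac{1+r}2)$. The two classes are treated in \cite{KR} by different tools, the Bekoll\'e--Bonami theorem and a Carleson embedding theorem, and the lack of such embeddings for general weights is identified there as the obstacle to going further.

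We replace these sufficient conditions by one that is necessary and sufficient. For $\kappa>0$ let
$$
\gamma_\kappa(t)=\log\frac1t-\frac{1-t^\kappa}\kappa=\int_t^1(1-s^\kappa)\frac{ds}s,\qquad
\Gamma_{Z,\kappa}(z)=\sum_{a\in Z}\gamma_\kappa(\rho(a,z)),
$$
and define $h_{f,\kappa}=|f|\exp\Gamma_{\Zcal(f),\kappa}$ off the zeros of $f$, with $h_{0,\kappa}=0$. This function increases with $\kappa$, and $h_{f,2}$ is the auxiliary function of \cite{L}. The identity
$$
2\re\big(1-\overline a\vp_a(z)\big)=(1-|a|^2)+(1-\rho(a,z)^2)+\frac{|z|^2(1-|a|^2)^2}{|1-\overline az|^2}
$$
shows that there is a constant $c_Z>0$ for which
\begin{equation}\label{eq:psi}
|\psi_Z|=c_ZW_Z\exp(-\Gamma_{Z,2}).
\end{equation}

\begin{theo}\label{th:main}
Let $0<p<\infty$ and let $\om$ be any weight. The following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] For each nonzero $f\in A^p_\om$, the sequence $Z=\Zcal(f)$ satisfies $\sum_{a\in Z}(1-|a|)^2<\infty$ and $W_Zf/\psi_Z\in L^p_\om$;
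\item[\rm(ii)] For some (equivalently, for each) $\kappa\ge2$ there is $C$ such that $\|h_{f,\kappa}\|\le C\|f\|$ for all $f\in A^p_\om$;
\item[\rm(iii)] There is $C$ such that $\|f/\rho(\cdot,S)\|\le C\|f\|$ whenever $f\in A^p_\om$ vanishes on a finite, non-empty, $\frac12$-separated set $S$.
\end{itemize}
If $p>1$, they are equivalent to
\begin{itemize}
\item[\rm(iv)] There is $C$ such that $\|f\|\le C\|\vp_af\|$ for all $a\in\D$ and $f\in A^p_\om$.
\end{itemize}
If $p=2$, they are also equivalent to
\begin{itemize}
\item[\rm(v)] The point evaluations on $A^2_\om$ are locally uniformly bounded, and the reproducing kernels $B^\om_z$ satisfy $\sup_{z\in\D}(1-|z|^2)^2\,\partial\overline\partial\log B^\om_z(z)<\infty$.
\end{itemize}
For each $0<p\le1$ there is a weight that satisfies {\rm(iv)} but not {\rm(i)}.
\end{theo}

Thus for $p>1$ the ability to divide out one zero at a time implies an estimate for all zeros at once. This does not follow by iterating (iv), which costs a factor $C^n$ for $n$ zeros. Our proof moves a separated set of zeros by a small distance $\beta$. The resulting test functions have overlap of order $1/\beta$, while the displacement produces an error of order $\beta^p$. For $p>1$ the error can be absorbed.

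\begin{coro}\label{co:zeros}
Let $0<p<\infty$ and let $\om$ satisfy {\rm(i)--(iii)}. For a sequence $Z$ in $\D$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] $Z$ is a zero set for $A^p_\om$;
\item[\rm(b)] Every subsequence of $Z$ is a zero set for $A^p_\om$;
\item[\rm(c)] $\sum_{a\in Z}(1-|a|)^2<\infty$ and $FW_Z\in L^p_\om$ for some zero-free $F\in\Hcal(\D)$;
\item[\rm(d)] $\sum_{a\in Z}(1-|a|)^2<\infty$ and $FW_Z\in L^p_\om$ for some nonzero $F\in\Hcal(\D)$.
\end{itemize}
In this case $f\mapsto c_Zf/\psi_Z$ is an isomorphism of $\{f\in A^p_\om:Z\subset\Zcal(f)\}$ onto $\{F\in\Hcal(\D):FW_Z\in L^p_\om\}$, with bounds independent of $Z$.
\end{coro}

Indeed, \eqref{eq:psi} gives $|f|\le c_ZW_Z|f/\psi_Z|\le h_{f,2}$ whenever $Z\subset\Zcal(f)$. This proves the last assertion and (a)$\Rightarrow$(c). If $F$ is as in (c) and $Z'\subset Z$, then $F\psi_{Z'}\in A^p_\om$ because $W_{Z'}\le W_Z$, so (c)$\Rightarrow$(b)$\Rightarrow$(a). Clearly (c) implies (d). Under (d), $Z$ is contained in the zero set of $F\psi_Z\in A^p_\om$, and is therefore a zero set by what we just proved.

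Conversely, the conclusion of Corollary~\ref{co:zeros} contains (i). Hence Theorem~\ref{th:main} describes exactly the weights for which the conclusion of \cite[Theorem~1]{KR} is true. In Section~\ref{sec:examples} we check the conditions directly for $B_\infty$, for $\DD$ and for two further classes.

Our next result is the factorization theorem. In \cite{KR} it is proved under the additional hypothesis that the polynomials are dense in $A^p_\om$, which we do not need.

\begin{theo}\label{th:fact}
Let $0<p,p_1,p_2<\infty$ with $1/p=1/p_1+1/p_2$, and let $\om$ satisfy {\rm(i)--(iii)} for the exponent $p$. Then each $f\in A^p_\om$ can be written as $f=f_1f_2$, where $f_1,f_2\in\Hcal(\D)$ and
$$
\|f_1\|_{L^{p_1}_\om}^{p_1}+\|f_2\|_{L^{p_2}_\om}^{p_2}\le C(\om,p_1,p_2)\|f\|_{L^p_\om}^p.
$$
\end{theo}

Although \cite[Theorem~4]{KR} is stated with a constant depending on $\om$ only, the dependence on the exponents cannot be dropped. Take $\om\equiv1$, $f(z)=z$ and $p_1=p_2=2p$. The factors are $zg$ and $1/g$ with $g$ zero-free, so the left-hand side is at least $|g(0)|^{2p}/(p+1)+|g(0)|^{-2p}\ge2/\sqrt{p+1}$, while $\|f\|^p=2/(p+2)$.

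We now turn to radial weights, for which much more can be said about necessity. The question of whether subsets of zero sets are zero sets was raised for continuous decreasing radial weights by Aleman and Sundberg, see \cite{AS} and \cite[p.~38]{PR}. By \cite{KR} the answer is positive in $\DD$. We show that it is negative for every other radial weight.

\begin{theo}\label{th:radial}
Let $0<p<\infty$ and let $\om$ be a radial weight. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $\om\in\DD$;
\item[\rm(2)] $\om$ satisfies {\rm(i)--(iii)} of Theorem~\ref{th:main};
\item[\rm(3)] The zero sets for $A^p_\om$ are the sequences satisfying {\rm(c)} of Corollary~\ref{co:zeros};
\item[\rm(4)] Every subsequence of a zero set for $A^p_\om$ is a zero set for $A^p_\om$.
\end{itemize}
\end{theo}

In particular, (4) fails for $\exp(-(1-r)^{-\alpha})$ and even for $\exp(-\log^{1+\alpha}\frac e{1-r})$, for all $\alpha>0$. It also fails for some continuous decreasing weights tending to zero arbitrarily slowly: let $\om$ drop abruptly by the factor $k$ at the $k$th of a sufficiently sparse sequence of radii.

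That a subset of a zero set need not be a zero set is in itself a known phenomenon, and the point of Theorem~\ref{th:radial} is the exact threshold. For the Fock space see \cite{Z}. For the spaces $\ell^p_A$ see Abakumov, Chalendar and Poltoratski \cite{ACP}, whose examples, like ours, are obtained by omitting vertices of regular polygons. We select the vertices by means of a representing measure for harmonic functions whose potential changes sign. Such Arens--Singer measures were applied to zero sets by Khabibullin \cite{Kh}.

Finally, the factorization too requires some hypothesis, even for radial weights.

\begin{theo}\label{th:nofact}
Let $0<p,p_1,p_2<\infty$ with $1/p=1/p_1+1/p_2$. There are a radial weight $\om$ and a function $f\in A^p_\om$ that is not the product of a function in $A^{p_1}_\om$ and a function in $A^{p_2}_\om$.
\end{theo}

We do not characterize the weights that admit the factorization, nor the non-radial weights that have the subset property (4) alone.

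\section{Zeros and factorization for arbitrary weights}\label{sec:general}

Put $\tau(a,z)=1-\rho(a,z)^2$. We use the following standard facts, see \cite[Chapter~2]{DS}. The function $\rho$ is a M\"obius invariant metric, and
\begin{equation}\label{eq:harnack}
\tau(c,u)\ge\tfrac14\tau(c,z)\tau(z,u),\quad c,u,z\in\D.
\end{equation}
If $S$ is $\delta$-separated and $s>1$, then
\begin{equation}\label{eq:sum}
\sum_{c\in S}\tau(c,z)^s\le C(\delta,s),\quad z\in\D.
\end{equation}
Moreover, $\Delta(a,t)$ can be covered by $C(\delta)/(1-t)$ discs $\Delta(c,\delta)$. For $0<t<1$ write $\M_tu(z)=\frac1{2\pi}\int_0^{2\pi}u(\vp_z(te^{i\theta}))\,d\theta$. Jensen's formula takes the form
\begin{equation}\label{eq:jensen}
\M_t\log|f|(z)=\log|f(z)|+\sum_{a\in\Zcal(f)}\log^+\frac t{\rho(a,z)},\quad f(z)\ne0.
\end{equation}
The weight will enter mainly through the quantities
$$
K(z)=\sup\{|f(z)|^p:f\in A^p_\om,\ \|f\|\le1\},\qquad
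\eta(\delta)=\sup_{a\in\D}\int_{\Delta(a,\delta)}K\om\,dA.
$$
Note that $K>0$, since $1\in A^p_\om$.

\begin{lem}\label{le:K}
Let $0<p<\infty$ and assume {\rm(iv)}. Then $K$ is finite and continuous, $\eta(\delta_0)<\infty$ for some $\delta_0\in(0,\frac14]$, and for all $a\in\D$ and $0<t<1$,
\begin{gather}
\int_\D\tau(a,z)^2K(z)\om(z)\,dA(z)\le C,\label{eq:Kint}\\
\M_t\log K(a)\le\log K(a)+C\log\frac e{1-t}.\label{eq:Kmean}
\end{gather}
\end{lem}

\begin{proof}
Let $X$ be the closure of $A^p_\om$ in $L^p_\om$, and let $T_a$ be multiplication by $z-a$ on $X$. By (iv), $\|T_ag\|\ge C^{-1}(1-|a|)\|g\|$. If $T_a$ is onto, then by the Neumann series so is $T_b$ for $|b-a|<C^{-1}(1-|a|)$. Hence $T_a$ is onto either for all $a\in\D$ or for none. In the first case $\|(z-a)^{-n}\|$ grows at most exponentially in $n$, which is false when $a\in\D$ lies in the support of $\om\,dA$. Thus each $T_aX$ is a proper closed subspace. It contains $f-f(a)$ for all $f\in A^p_\om$, and so it does not contain $1$. Therefore $|f(a)|\operatorname{dist}(1,T_aX)\le\|f\|$ shows that $K(a)<\infty$.

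Choose $g_a\in A^p_\om$ with $\|g_a\|\le1$ and $|g_a(a)|^p\ge K(a)/2$. If $\|f\|\le1$, then $f-\frac{f(a)}{g_a(a)}g_a=\vp_ag$, where $\|g\|\le C$ by (iv). Taking the supremum over $f$ we get
$$
K(z)\le C|g_a(z)|^p+C\rho(a,z)^pK(z).
$$
Hence there is $\delta_0\in(0,\frac14]$, independent of $a$, such that
\begin{equation}\label{eq:Kloc}
|g_a|^p\le K\le C|g_a|^p\quad\text{on }\Delta(a,\delta_0).
\end{equation}
So the unit ball of $A^p_\om$ is a normal family, $K$ is continuous, $\log K$ is subharmonic and $\eta(\delta_0)\le C$. Covering $\D$ by the discs $\Delta(c,\delta_0)$ centered at a maximal $\delta_0$-separated set, we obtain \eqref{eq:Kint} from \eqref{eq:harnack} and \eqref{eq:sum}.

If $\mu$ is the Riesz measure of $\log K$, then
$$
\M_t\log K(a)-\log K(a)=\int_0^t\mu(\Delta(a,s))\frac{ds}s.
$$
By \eqref{eq:Kloc}, $g_a$ has no zeros in $\Delta(a,\delta_0)$, and the left-hand side is uniformly bounded for $t<\delta_0$. Hence $\mu(\Delta(a,\delta_0/2))\le C$ for all $a$, and by covering $\mu(\Delta(a,s))\le C/(1-s)$. This gives \eqref{eq:Kmean}.
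\end{proof}

The next lemma goes in the opposite direction.

\begin{lem}\label{le:crit}
Let $0<p<\infty$ and $0<\delta\le\frac12$. Suppose that for each $a\in\D$ there is a zero-free analytic function $E_a$ on $\Delta(a,\frac12)$ such that $K\le C|E_a|^p$ on $\Delta(a,\frac12)$ and $\int_{\Delta(a,\delta)}|E_a|^p\om\,dA\le C$, with $C$ independent of $a$. Then {\rm(iv)} holds.
\end{lem}

\begin{proof}
On $\Delta(a,\frac12)$ we have $|\vp_af/E_a|\lesssim\|\vp_af\|$, and hence $|f/E_a|\lesssim\|\vp_af\|$ by the maximum principle. Use this on $\Delta(a,\delta)$, and $|f|\le|\vp_af|/\delta$ elsewhere.
\end{proof}

We now construct the test functions. The summation in \eqref{eq:jones} below is the device used by Jones \cite{J} in his formula for bounded interpolation.

\begin{lem}\label{le:mult}
For each $0<p<\infty$ there are constants $C$ and $N$ with the following property. If $S=\{c_1,\dots,c_n\}$ is $\frac12$-separated and $0<\beta\le\frac1{10}$, then there are a $\frac14$-separated set $S'$ and rational functions $m_1,\dots,m_n$, whose poles in $\overline\D$ are simple and belong to $S$, such that for $z\in\D$,
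\begin{gather}
\sum_{j=1}^n|m_j(z)|^p\le\frac C\beta\left(1+\frac{\beta^p}{\rho(z,S)^p}\right),\label{eq:upper}\\
|m_j(z)|\ge C^{-1}\tau(c_j,z)^N\rho(z,S').\label{eq:lower}
\end{gather}
\end{lem}

\begin{proof}
Put $\e=\beta/(1+\beta)^2$ and
$$
\Theta(w)=1+\e\frac{(1-w)^2}w=\frac{(w+\beta)(1+\beta w)}{(1+\beta)^2w},\quad w=re^{i\alpha}\in\D.
$$
We claim that
\begin{equation}\label{eq:Theta}
|\Theta(w)|\le e^{-\e|1-w|^2}\left(1+C\beta\frac{(1-r)^2}r\right).
\end{equation}
For $r<\frac12$ this follows from $|\Theta(w)|\le1+4\e/r$. For $r\ge\frac12$,
$$
\re\Theta(w)=1-2\e(1-\cos\alpha)+\e\frac{(1-r)^2}r\cos\alpha\ge\frac12,\qquad|\im\Theta(w)|\le3\e(1-r).
$$
Since $|\Theta|\le\re\Theta+(\im\Theta)^2$ and $|1-w|^2\le(1-r)^2+2(1-\cos\alpha)$, we get $|\Theta(w)|\le1-\e|1-w|^2+C\e(1-r)^2$, and \eqref{eq:Theta} follows. The two formulas for $\Theta$ also give
\begin{equation}\label{eq:Theta2}
|\Theta(w)|\ge
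\begin{cases}
1-\frac15|1-w|^2\ge e^{-|1-w|^2},&r\ge\frac12,\\
\rho(w,-\beta),&r<\frac12.
\end{cases}
\end{equation}

Let $\zeta=x+iy$ and $\zeta_j=x_j+iy_j$ be the images of $z$ and $c_j$ under a M\"obius map of $\D$ onto the upper half-plane, with the numbering chosen so that $y_1\le\dots\le y_n$. Then $w_j(z)=(\zeta-\zeta_j)/(\zeta-\overline{\zeta_j})$ is an automorphism of $\D$ with $|w_j(z)|=\rho(c_j,z)$. Fix an integer $L\ge2/p$ and set
$$
m_j=(1-w_j)^L\prod_{i<j}\Theta(w_i),\qquad v_j=|1-w_j|^2=\frac{4y_j^2}{|\zeta-\overline{\zeta_j}|^2}\le4.
$$
At a given point, $|w_i|<\frac14$ for at most one $i$. Hence \eqref{eq:sum} yields
$$
\prod_{i=1}^n\left(1+C\beta\frac{(1-|w_i|)^2}{|w_i|}\right)\lesssim1+\frac\beta{\rho(z,S)}.
$$
Since $|1-w_j|^{Lp}\lesssim v_j$, the estimate \eqref{eq:upper} follows from \eqref{eq:Theta} and
\begin{equation}\label{eq:jones}
\sum_{j=1}^nv_j\exp\Big(-p\e\sum_{i<j}v_i\Big)\le e^{4p\e}\int_0^\infty e^{-p\e s}\,ds\lesssim\frac1\beta.
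\end{equation}

Let $S'$ consist of the points $c_i'=w_i^{-1}(-\beta)$. As $\rho(c_i,c_i')=\beta$, this set is $\frac14$-separated. The number of indices with $|w_i(z)|<\frac12$ is bounded by an absolute constant, and $\rho(z,c_i')<\frac18$ for at most one $i$. Thus \eqref{eq:Theta2} and $|1-w_j|\ge\tau(c_j,z)/2$ give
$$
|m_j(z)|\gtrsim\tau(c_j,z)^L\rho(z,S')\exp\Big(-\sum_{i<j}v_i\Big).
$$
A vertical strip of width $t$ contains boundedly many $\zeta_i$ with $t/2<y_i\le t$. So the sum of the $v_i$ with $t/2<y_i\le t$ is at most a constant times
$$
\sum_{k\in\mathbb Z}\frac{t^2}{k^2t^2+(y+t)^2}\lesssim\frac t{y+t}.
$$
Summing over $t=2^{-l}y_j$, $l\ge0$, we get $\sum_{i<j}v_i\lesssim1+\log^+(y_j/y)$. Finally $\tau(c_j,z)=4yy_j/|\zeta-\overline{\zeta_j}|^2\le4y/y_j$, and \eqref{eq:lower} follows.
\end{proof}

\begin{prop}\label{pr:key}
Let $0<p<\infty$ and assume {\rm(iv)}. Suppose in addition that $p>1$, or that $\eta(\delta)\to0$ as $\delta\to0^+$, or that {\rm(iii)} holds. Then {\rm(ii)} holds for each $\kappa\ge2$.
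\end{prop}

\begin{proof}
Let $f\in A^p_\om$ be nonzero, let $Z$ be a finite non-empty subsequence of $\Zcal(f)$, and put $h=|f|\exp\Gamma_{Z,\kappa}$. By monotone convergence it suffices to prove $\|h\|\le C\|f\|$ with $C$ independent of $f$ and $Z$. Let $S=\{c_1,\dots,c_n\}$ be a maximal $\frac12$-separated subset of $Z$, and take $m_j$ from Lemma~\ref{le:mult}. The implicit constants below do not depend on $f$, $Z$, $\beta$ or $\delta$. Since $fm_j$ is analytic and $m_j$ is bounded near $\partial\D$, the numbers
$$
Y_j=\|fm_j\|^p,\qquad Y=Y_1+\dots+Y_n
$$
are finite. We show first that $\|h\|^p\lesssim\|f\|^p+Y$, and then estimate $Y$.

Let $\lambda$ be the probability measure on $(0,1)$ with $\lambda((t,1))=(1-t^\kappa)^{1/2}$, so that $d\lambda(t)\lesssim t(1-t)^{-1/2}dt$. Define
$$
\A u=\int_0^1\M_tu\,d\lambda(t),\qquad H=\exp\A\log|f|,\qquad\Lambda(z)=\sum_{a\in Z}\tau(a,z)^{3/2}.
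$$
The inequality $\sqrt x-x\ge\frac12\sqrt x(1-x)$ for $0\le x\le1$ implies
$$
\int_0^1\log^+\frac ts\,d\lambda(t)=\int_s^1(1-t^\kappa)^{1/2}\frac{dt}t\ge\gamma_\kappa(s)+\frac{(1-s^2)^{3/2}}{3\kappa}.
$$
Hence, by \eqref{eq:jensen},
\begin{equation}\label{eq:hH}
h\le He^{-\Lambda/(3\kappa)}.
\end{equation}
By \eqref{eq:Kmean} and \eqref{eq:harnack}, $\A\log K\le\log K+C$ and $\A\log\tau(c_j,\cdot)\ge\log\tau(c_j,\cdot)-C$. Moreover, integrating separately over the discs $\Delta(\vp_z(c),\frac18)$, $c\in S'$, and over the rest of $\D$, we get
$$
\A\log\frac1{\rho(\cdot,S')}(z)\lesssim\int_\D\log\frac1{\rho(w,\vp_z(S'))}\frac{dA(w)}{(1-|w|)^{1/2}}\lesssim1+\sum_{c\in S'}\tau(c,z)^{3/2}\lesssim1.
$$
Now $|fm_j|^p\le Y_jK$ by the definition of $K$. Inserting \eqref{eq:lower}, taking logarithms and applying $\A$, we arrive at
\begin{equation}\label{eq:star}
H(z)^p\tau(c_j,z)^{Np}\lesssim Y_jK(z),\quad j=1,\dots,n.
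\end{equation}

Suppose that $\Gamma_{Z,\kappa}(z)>1$, and let $t=\max_{a\in Z}\tau(a,z)$. If $t\le\frac12$, then
$$
1<\Gamma_{Z,\kappa}(z)\lesssim\sum_{a\in Z}\tau(a,z)^2\le t^{1/2}\Lambda(z),
$$
and hence $e^{-p\Lambda(z)/(3\kappa)}\lesssim t^{Np+2}$. The last inequality is trivial if $t>\frac12$. By \eqref{eq:harnack} and the maximality of $S$, $t\lesssim\max_j\tau(c_j,z)$. Where $\Gamma_{Z,\kappa}\le1$ we have $h\le e|f|$. Thus \eqref{eq:hH} and \eqref{eq:star} give
$$
h^p\lesssim|f|^p+\sum_{j=1}^nY_j\tau(c_j,\cdot)^2K,
$$
and $\|h\|^p\lesssim\|f\|^p+Y$ follows from \eqref{eq:Kint}.

By \eqref{eq:upper},
$$
Y\lesssim\beta^{-1}\|f\|^p+\beta^{p-1}\|f/\rho(\cdot,S)\|^p.
$$
If (iii) holds, we take $\beta=\frac1{10}$ and are done. Otherwise let $0<\delta\le\delta_0$. On $\Delta(c_j,\delta)$ we have $\rho(\cdot,S)=|\vp_{c_j}|$ and $|f/\vp_{c_j}|^p\lesssim h^p\lesssim Y_jK$, by \eqref{eq:hH} and \eqref{eq:star}. Therefore $\|f/\rho(\cdot,S)\|^p\lesssim\delta^{-p}\|f\|^p+\eta(\delta)Y$, and so
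$$
Y\le C\big(\beta^{-1}+\beta^{p-1}\delta^{-p}\big)\|f\|^p+C\beta^{p-1}\eta(\delta)Y.
$$
If $p>1$, take $\delta=\delta_0$ and $\beta$ small. If $\eta(\delta)\to0$, take $\beta=\frac1{10}$ and $\delta$ small. In both cases the last term is at most $Y/2$, and $Y\le C\|f\|^p$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $J(f)=\|h_{f,2}\|^p$. Since $\gamma_2(t)\ge(1-t^2)^2/4$, finiteness of $h_{f,2}$ at one point implies $\sum_{a\in\Zcal(f)}(1-|a|)^2<\infty$. So by \eqref{eq:psi}, condition (i) says that $J$ is finite on $A^p_\om$. In particular, (ii) for some $\kappa\ge2$ implies (i).

Assume (i). The quasi-norms $\|f\|_r=\|f\|+M_\infty(r,f)$, $0<r<1$, make $A^p_\om$ a complete metrizable vector space, on which $J$ is lower semicontinuous by Hurwitz's theorem and Fatou's lemma. By Baire's theorem there are $f_0$, $r$, $\e$ and $M$ such that $J(f_0+g)\le M$ whenever $\|g\|_r\le\e$. Let $\B u=\int_0^1\M_tu\,2t\,dt$, so that $\log h_{f,2}=\B\log|f|$ by \eqref{eq:jensen}. The mean of $\log|u+e^{i\theta}v|$ over $\theta$ is $\log\max\{|u|,|v|\}$. Hence Jensen's inequality and Fubini's theorem give
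\begin{equation}\label{eq:psh}
\int_\D\exp\big(p\,\B\log\max\{|g_0|,|g|\}\big)\,\om\,dA\le\frac1{2\pi}\int_0^{2\pi}J(g_0+e^{i\theta}g)\,d\theta
\end{equation}
for $g_0,g\in A^p_\om$. With $g_0=f_0$ we find that $J(g)\le M$ if $\|g\|_r\le\e$, and thus $J(g)\lesssim\|g\|_r^p$ for all $g$ by homogeneity.

Next use \eqref{eq:psh} with $g_0=1$ and $\|g\|_r\le1$. The right-hand side is bounded, and
$$
\B\log^+|g|(z)=\int_\D\log^+|g|\,|\vp_z'|^2\,dA\ge\frac{(1-|z|)^2}4\int_\D\log^+|g|\,dA.
$$
So the last integral is bounded, and $\{g:\|g\|_r\le1\}$ is a normal family by subharmonicity. If there were $g_n$ with $M_\infty(r,g_n)=1$ and $\|g_n\|\to0$, a subsequence would converge locally uniformly to a nonzero analytic function vanishing almost everywhere on $\{\om>0\}$. This is impossible, so $\|g\|_r\lesssim\|g\|$, and (ii) holds with $\kappa=2$.

This in turn implies (iii), because $|f|/\rho(\cdot,S)\le e^{1/2}h_{f,2}$. Condition (iii) with $S=\{a\}$ gives (iv). By Proposition~\ref{pr:key}, (iii) implies (ii) for each $\kappa\ge2$, and so does (iv) if $p>1$.

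Let $p=2$. Under either (iv) or (v) the space has reproducing kernels, $K(a)=B^\om_a(a)$, and we have Bergman's classical formula
$$
K(a)\,\partial\overline\partial\log K(a)=\sup\{|f'(a)|^2:f(a)=0,\ \|f\|\le1\}.
$$
Writing $f=\vp_ag$, so that $(1-|a|^2)|f'(a)|=|g(a)|$, we see that (iv) implies (v). Conversely, under (v) the Laplacians of the subharmonic functions $\log K\circ\vp_a$ are uniformly bounded on $|z|<\frac12$, and so are their Green potentials there. Hence $K\asymp|E_a|^2$ on $\Delta(a,\frac12)$ for some zero-free analytic $E_a$. If $g_a=B^\om_a/\|B^\om_a\|$, then $|g_a/E_a|\lesssim1$ on $\Delta(a,\frac12)$ and $|g_a(a)/E_a(a)|\asymp1$. By the Schwarz lemma $|E_a|\lesssim|g_a|$ on $\Delta(a,\delta)$ for a fixed $\delta>0$, and Lemma~\ref{le:crit} gives (iv).

The last assertion of the theorem is Proposition~\ref{pr:small} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fact}]
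We distribute the zeros at random, as Horowitz \cite{H2} does, but treat all of them at once. Let $\Zcal(f)=(a_j)$ and $\theta=p/p_1$. Let $\xi_j$ be independent random variables with values in $\{0,1\}$ and mean $\theta$, and put
$$
U(z)=\sum_j(\xi_j-\theta)\log\rho(a_j,z).
$$
On each disc $|z|<r<1$, all but finitely many terms are harmonic and $O(1-|a_j|)$. As $\sum(1-|a_j|)^2<\infty$, their sum converges almost surely in $L^2$ of that disc by the martingale convergence theorem, and hence locally uniformly. So, almost surely, $\theta\log|f|+U$ is subharmonic in $\D$ with Riesz measure $\sum\xi_j\delta_{a_j}$. It therefore equals $\log|f_1|$ for an analytic $f_1$ whose zeros are the $a_j$ with $\xi_j=1$. The function $f_2=f/f_1$ is analytic as well. For $0<t<1$,
$$
\mathbb E\,t^{p_1(\xi_j-\theta)}=t^{-p}\big(1-\theta(1-t^{p_1})\big)\le e^{p\gamma_{p_1}(t)}.
$$
By independence and Fatou's lemma, $\mathbb E|f_1|^{p_1}\le h_{f,\kappa}^p$ off the zeros of $f$, where $\kappa=\max\{2,p_1,p_2\}$. Since $1-\xi_j$ has mean $p/p_2$, the same bound holds for $\mathbb E|f_2|^{p_2}$. Integrating against $\om\,dA$ and using (ii), we see that some choice of the $\xi_j$ gives the assertion.
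\end{proof}

\section{Examples, and the case $0<p\le1$}\label{sec:examples}

Lemma~\ref{le:crit}, with constant functions $E_a$, shows that (iv) holds as soon as there is a positive function $v$ on $\D$ such that
\begin{equation}\label{eq:v}
v\asymp v(a)\ \text{on }\Delta(a,\tfrac12),\qquad\om(\Delta(a,\tfrac12))\lesssim v(a),\qquad K(a)\lesssim\frac1{v(a)},\quad a\in\D.
\end{equation}
For $p>1$, therefore, a pointwise growth estimate can replace the Carleson embedding theorem used in \cite{KR}.

\begin{prop}\label{pr:examples}
Conditions {\rm(i)--(iii)} hold in each of the following cases:
\begin{itemize}
\item[\rm(a)] $0<p<\infty$ and $\om\in\DD$;
\item[\rm(b)] $0<p<\infty$ and $\om\in B_\infty$;
\item[\rm(c)] $0<p<\infty$ and $\om=e^{-\phi}$ is a weight with $\phi\in C^2(\D)$ and $(1-|z|^2)^2\partial\overline\partial\phi$ bounded above;
\item[\rm(d)] $1<p<\infty$ and $\om=\om_1+\om_2$, where $\om_1\in\DD$ and $\om_2$ is any weight with $\om_2(\Delta(a,\frac12))\lesssim(1-|a|)\widehat{\om_1}(|a|)$.
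\end{itemize}
\end{prop}

\begin{proof}
(a) Let $v(a)=(1-|a|)\omh(|a|)$. Then \eqref{eq:v} follows from doubling and
$$
(1-|a|)|f(a)|^p\lesssim M_p^p\big(\tfrac{1+|a|}2,f\big)\lesssim\|f\|^p/\omh\big(\tfrac{1+|a|}2\big).
$$
For $|a|\ge\frac12$ and $\delta\le\frac14$, the disc $\Delta(a,\delta)$ has angular width $O(\delta(1-|a|))$, so $\om(\Delta(a,\delta))\lesssim\delta v(a)$. For $|a|<\frac12$, $\om(\Delta(a,\delta))\to0$ uniformly as $\delta\to0^+$, because $\om\in L^1(\D)$. Thus $\eta(\delta)\to0$, and Proposition~\ref{pr:key} applies.

(b) Let $\Delta=\Delta(a,\frac14)$. By \eqref{eq:Bq}, $\om(\Delta)(\int_\Delta\om^{-1/(q-1)}dA)^{q-1}\lesssim(1-|a|)^{2q}$. If $f(a)=0$, then the maximum principle, the subharmonicity of $|f|^{p/q}$ and H\"older's inequality give
$$
\sup_{\Delta(a,1/8)}\left|\frac f{\vp_a}\right|^p\lesssim\left(\frac1{(1-|a|)^2}\int_\Delta|f|^{p/q}dA\right)^q\lesssim\frac1{\om(\Delta)}\int_\Delta|f|^p\om\,dA.
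$$
Hence
\begin{equation}\label{eq:local}
\int_{\Delta(a,1/8)}|f/\vp_a|^p\om\,dA\lesssim\int_{\Delta(a,1/4)}|f|^p\om\,dA,
\end{equation}
and (iii) follows by summing over $a\in S$.

(c) For a fixed large $M$, the function $|f/\vp_a|^pe^{-\phi}(1-|z|^2)^{-M}$ is subharmonic whenever $f(a)=0$. The maximum principle on $\Delta(a,\frac18)$ and the sub-mean value inequality at the boundary points of that disc again give \eqref{eq:local}.

(d) Since $\om\ge\om_1$, \eqref{eq:v} holds with $v(a)=(1-|a|)\widehat{\om_1}(|a|)$.
\end{proof}

\begin{prop}\label{pr:small}
For each $0<p\le1$ there is a weight that satisfies {\rm(iv)} but not {\rm(iii)}.
\end{prop}

\begin{proof}
We use a product of the type considered by Horowitz and Luecking,
$$
\Phi(z)=\prod_{k=0}^\infty\frac{1-2z^{2^k}}{1-z^{2^k}/2}.
$$
Its zero set $Z$ is the union of the sets $Z_k=\{z:z^{2^k}=\frac12\}$, and is $\delta$-separated for some $\delta>0$. The $k$th factor has modulus $2\rho(z^{2^k},\frac12)$. This equals $2+O(2^k(1-|z|))$ if $2^k(1-|z|)$ is small and $1+O(|z|^{2^k})$ if it is large, and it is comparable to $\rho(z,Z_k)$ for the boundedly many remaining $k$. Therefore
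\begin{equation}\label{eq:Phi}
|\Phi(z)|\asymp\frac{\rho(z,Z)}{1-|z|},\quad z\in\D.
\end{equation}
Put $\ell(z)=\log\frac e{1-|z|}$ and $v(z)=(1-|z|)^{p+1}/\ell(z)$. For $b\in Z$ let $D_b$ be the Euclidean disc of center $b$ and radius $(1-|b|)^2/4$, and define
$$
\om(z)=\frac{(1-|z|)^{p-1}}{\ell(z)^2}+\sum_{b\in Z}v(b)\frac{\chi_{D_b}(z)}{A(D_b)}.
$$
This is a weight, and $\Phi\in A^p_\om$ by \eqref{eq:Phi}, since $|\Phi|\lesssim1$ on each $D_b$. On the other hand, by subharmonicity,
$$
\sum_{b\in Z}\int_{D_b}|\Phi/\vp_b|^p\om\,dA\gtrsim\sum_{b\in Z}\frac{1-|b|}{\ell(b)}\asymp\sum_{k=0}^\infty\frac1{k+1}=\infty.
$$
As $Z$ is a finite union of $\frac12$-separated sets, (iii) fails.

To prove (iv) we verify \eqref{eq:v}, of which only the bound for $K$ is not obvious. Let $\|f\|\le1$. By the maximum principle it suffices to estimate $f(a)$ when $\rho(a,Z)\ge\delta/3$. The residue $\alpha_b$ of $g=f/\Phi$ at $b$ satisfies $|\alpha_b|\asymp(1-|b|)^2|f(b)|$. Hence the two parts of $\om$ give
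$$
\int_\D\frac{|g(z)|^p\rho(z,Z)^p}{(1-|z|)\ell(z)^2}\,dA(z)\lesssim1,\qquad
\sum_{b\in Z}\frac{|\alpha_b|^p(1-|b|)^{1-p}}{\ell(b)}\lesssim1.
$$
Consider the radii $r\ge\frac{1+|a|}2$ with $\ell(r)\le C\ell(a)$ that lie in the middle thirds of the gaps between the circles carrying $Z$. If $C$ is a large absolute constant, they have measure $\gtrsim1/\ell(a)$ with respect to $dr/((1-r)\ell(r)^2)$. So one of them satisfies $M_p^p(r,g)\lesssim\ell(a)$. Fix an integer $L\ge2/p$ and let
$$
P(z)=\sum_{b\in Z,\,|b|<r}\frac{\alpha_b}{z-b}\left(\frac{1-|b|^2}{1-\overline bz}\right)^L.
$$
If $z=a$ or $|z|=r$, then $|z-b|\asymp|1-\overline bz|$ for all $b\in Z$. Since $p\le1$, at such points
$$
|P(z)|^p\lesssim\sum_{b\in Z,\,|b|<r}|\alpha_b|^p(1-|b|)^{1-p}\frac{1-|b|}{|1-\overline bz|^2}.
$$
It follows that $M_p^p(r,P)+(1-|a|)|P(a)|^p\lesssim\ell(a)$. As $g-P$ is analytic in $|z|\le r$,
$$
(1-|a|)|g(a)-P(a)|^p\lesssim M_p^p(r,g-P)\lesssim\ell(a).
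$$
Thus $(1-|a|)|g(a)|^p\lesssim\ell(a)$, which by \eqref{eq:Phi} means that $|f(a)|^p\lesssim1/v(a)$.
\end{proof}

\section{Zeros when $\om$ is radial}\label{sec:radial}

In this section $\om$ is radial and normalized by $\om(\D)=1$. For $x\ge0$ set
$$
\Psi(x)=-\frac1p\log\int_\D|z|^{px}\om\,dA,\qquad d\nu_x=e^{p\Psi(x)}|z|^{px}\om\,dA.
$$
Then $\nu_x$ is a probability measure, and $\Psi'(x)=\int\log\frac1{|z|}\,d\nu_x$ is positive and strictly decreasing for $x>0$. Further, $\Psi(0)=0$ and $\Psi(x)\to\infty$. Since $\omh>0$, we have $\Psi(x)=o(x)$, and so $\Psi'(x)\to0$. Write
$$
e_n(z)=e^{\Psi(n)}z^n,\qquad r_n=e^{-\Psi'(n)},
$$
so that $\|e_n\|=1$ and $r_n$ increases to $1$.

\begin{lem}\label{le:moments}
{\rm(a)} $M_p(r_n,g)\le e_n(r_n)\|g\|$ for all $g\in A^p_\om$ and $n\ge1$.

{\rm(b)} If $\om\notin\DD$, then there is an infinite set $\mathcal N\subset\mathbb N$ along which the numbers
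$$
d_n=\Psi'(n)-\Psi'(4n),\qquad s_n=\frac{\Psi(4n)-\Psi(n)}{3n}
$$
satisfy $nd_n\to\infty$ and $d_n/9\le s_n-\Psi'(4n)\le d_n$.
\end{lem}

\begin{proof}
(a) By Hardy's convexity theorem \cite[Theorem~1.5]{D}, $\log M_p(r,g)$ is a convex function of $\log r$. Two applications of Jensen's inequality give
\begin{align*}
\log M_p(r_n,g)&\le\int_\D\log\big(|z|^{-n}M_p(|z|,g)\big)\,d\nu_n-n\Psi'(n)\\
&\le\log\|g\|+\Psi(n)-n\Psi'(n).
\end{align*}

(b) Let $u_k=\Psi'(2^k)-\Psi'(2^{k+1})$, and suppose that $2^ku_k$ is bounded. Summing over $k$ we get $x\Psi'(x)\le M$ for $x\ge1$. By Chebyshev's inequality $\nu_x(\{|z|\ge e^{-2M/x}\})\ge\frac12$, and hence
$$
\om(\{|z|\ge e^{-2M/x}\})\ge\tfrac12e^{-p\Psi(x)}\ge\tfrac12e^{-4Mp}\om(\{|z|\ge e^{-4M/x}\}).
$$
Thus $\omh(r^2)\lesssim\omh(r)$ for $r$ near $1$, which implies $\om\in\DD$.

So $2^ku_k$ is unbounded. Let $k$ run through the indices at which this sequence exceeds all its earlier terms, and let $n=2^{k-1}$. Then $u_{k-1}\le2u_k$, so $u_k\le d_n\le3u_k$ and $nd_n\to\infty$. The number $s_n-\Psi'(4n)$ is the mean of $\Psi'-\Psi'(4n)$ over $[n,4n]$. This function lies between $0$ and $d_n$, and is at least $u_k$ on $[n,2n]$.
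\end{proof}

\begin{lem}\label{le:block}
Let $\om\notin\DD$ and $0<\e<1$. For large $n\in\mathcal N$ there are a polynomial $Q_n$, a set $E_n\subset\Zcal(Q_n)$ and a real function $V_n$ on $\D\setminus\{0\}$ with the following properties, where $C=C(p)$ and limits are taken along $\mathcal N$:
\begin{itemize}
\item[\rm(a)] $Q_n(0)=1$, $Q_n\to1$ locally uniformly in $\D$, and $\limsup\|Q_n-1\|\le C\e$;
\item[\rm(b)] $|V_n(a)|\le1+\log\frac1{|a|}$, and $V_n(a)=0$ for $|a|\ge r_{4n}$;
\item[\rm(c)] $\sum_{a\in E_n}V_n(a)\to-\infty$;
\item[\rm(d)] Each $g\in A^p_\om$ with $g(0)=1$ satisfies
$$
\sum_{a\in\Zcal(g)}V_n(a)\le\sum_{a\in\Zcal(Q_n)}V_n(a)+\log\|g\|+\log\frac C\e.
$$
\end{itemize}
\end{lem}

\begin{proof}
Since $e_{4n}/e_n=(e^{s_n}z)^{3n}$, the function
$$
Q_n=(1+\e e_n)\Big(1+\frac{e_{4n}}{e_n}\Big)=1+\e e_n+\e e_{4n}+\frac{e_{4n}}{e_n}
$$
is a polynomial. It tends to $1$ locally uniformly because $\Psi(n)=o(n)$. By concavity and monotone convergence,
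$$
\log\|e_{4n}/e_n\|=\Psi(4n)-\Psi(3n)-\Psi(n)\le-\int_0^n\big(\Psi'(x)-\Psi'(n)\big)\,dx\to-\infty.
$$
This proves (a).

Write $t_1=\Psi'(n)$, $t_2=\Psi'(4n)$, $d=d_n=t_1-t_2$ and $m=\lceil1/d\rceil$. Then $1\le md\le2$ for large $n$, and $n/m\to\infty$. Define a measure $\sigma$ on the circles $|z|=r_n$ and $|z|=r_{4n}$ by
\begin{align*}
\int u\,d\sigma={}&\frac1{10}\int_0^{2\pi}u(r_ne^{i\theta})(9-e^{md}\cos m\theta)\frac{d\theta}{2\pi}\\
&+\frac1{10}\int_0^{2\pi}u(r_{4n}e^{i\theta})(1+\cos m\theta)\frac{d\theta}{2\pi}.
\end{align*}
As $e^2<9$, this is a probability measure. As $e^{md}r_n^m=r_{4n}^m$, it annihilates $z^k$ for all $k\ge1$. Hence $\int u\,d\sigma=u(0)$ if $u$ is harmonic in a neighbourhood of $|z|\le r_{4n}$. Put $V_n(a)=\int\log|1-z/a|\,d\sigma(z)$. The Fourier series of the logarithm gives, for $a=e^{-t+i\phi}$,
\begin{equation}\label{eq:V}
10V_n(a)=9(t-t_1)^++(t-t_2)^++\frac{\cos m\phi}{2m}\Big(e^{md-m|t-t_1|}-e^{-m|t-t_2|}\Big).
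\end{equation}
This implies (b). Dividing out the zeros in $|z|\le r_{4n}$, we also obtain
\begin{equation}\label{eq:PJ}
\int\log|g|\,d\sigma=\sum_{a\in\Zcal(g)}V_n(a),\quad g\in\Hcal(\D),\ g(0)=1.
\end{equation}

The second factor of $Q_n$ has $3n$ equally spaced zeros on the circle $t=s_n$. Let $E_n$ consist of those at which $V_n<0$. On this circle \eqref{eq:V} reads
$$
V_n(a)=\frac{y+\cos m\phi\,\sinh y}{10m},\qquad y=m(s_n-t_2)\in[\tfrac19,2].
$$
Since $\sinh y-y$ is bounded below on $[\frac19,2]$, there is an absolute constant $c>0$ such that $V_n\le-c/m$ on $m$ disjoint arcs of angular length $c/m$. Because $n/m\to\infty$, these arcs contain $\gtrsim n$ of the zeros. So $-\sum_{a\in E_n}V_n(a)\gtrsim n/m$, and (c) follows.

Let $I=\frac9{10}\log e_n(r_n)+\frac1{10}\log e_{4n}(r_{4n})$. After normalization, the restriction of $\sigma$ to either circle has density at most $2$ with respect to $d\theta/2\pi$. By Jensen's inequality and Lemma~\ref{le:moments}(a),
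$$
\int\log|g|\,d\sigma\le I+\log\|g\|+\frac{\log2}p.
$$
On the other hand, $\int_0^{2\pi}\big|\log|1+Re^{i\theta}|-\log^+R\big|\,d\theta$ is bounded uniformly in $R>0$, and therefore
$$
\int\log|Q_n|\,d\sigma\ge\int\Big(\log|\e e_n|+\log^+\Big|\frac{e_{4n}}{e_n}\Big|\Big)\,d\sigma-C\ge I+\log\e-C.
$$
Now (d) follows from \eqref{eq:PJ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:radial}]
Proposition~\ref{pr:examples} and Corollary~\ref{co:zeros} give (1)$\Rightarrow$(2)$\Rightarrow$(3), and (3) implies (4) since $W_{Z'}\le W_Z$ for $Z'\subset Z$. Assume that $\om\notin\DD$. We show that (4) fails.

Starting from $f_0=1$ and $n_0=1$, we construct polynomials $f_k$ with $f_k(0)=1$. Given $f_{k-1}$, choose $\e_k\in(0,1)$ with $C\e_k\sup_\D|f_{k-1}|<2^{-k}$. Apply Lemma~\ref{le:block} with $\e=\e_k$ and $n=n_k>n_{k-1}$, and denote the resulting objects by $Q^k$, $E^k$ and $V^k$. Set $f_k=f_{k-1}Q^k$. If $n_k$ is large enough, then $\|f_k-f_{k-1}\|\le2^{-k}$, $|Q^k-1|\le2^{-k}$ on $|z|\le r_{4n_{k-1}}$, and
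\begin{equation}\label{eq:gain}
-\sum_{a\in E^k}V^k(a)\ge k+\log\frac C{\e_k}+\sum_{a\in\Zcal(f_{k-1})}\Big(1+\log\frac1{|a|}\Big).
\end{equation}
The product $f=\prod_kQ^k$ converges locally uniformly and belongs to $A^p_\om$, and $\Zcal(f)$ is the union of the sequences $\Zcal(Q^k)$. Let $Z$ be the subsequence obtained by removing $E^k$ from $\Zcal(Q^k)$ for every $k$.

Suppose that $Z=\Zcal(g)$ for some $g\in A^p_\om$. Since $0\notin Z$, we may assume that $g(0)=1$. For $j>k$ the function $V^k$ vanishes at the zeros of $Q^j$. So \eqref{eq:gain} and Lemma~\ref{le:block}(b) give
$$
\sum_{a\in Z}V^k(a)\ge\sum_{a\in\Zcal(Q^k)}V^k(a)+k+\log\frac C{\e_k}.
$$
By Lemma~\ref{le:block}(d), $\log\|g\|\ge k$ for all $k$, which is absurd.
\end{proof}

\section{Failure of factorization when $\om$ is radial}

We first find an obstruction in the plane, and then place copies of it on thin annuli. Let $p$, $p_1$, $p_2$ be as in Theorem~\ref{th:nofact} and $s=1+\min\{p_1,p_2\}$, so that $s>1+p$. For $\zeta=x+iy$ put
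$$
F(\zeta)=\zeta e^{-\zeta^2},\qquad w(y)=\frac{e^{-py^2}}{(1+|y|)^s},\qquad\Sigma_R=\{\zeta:|x|<R,\ |y|<R\}.
$$

\begin{lem}\label{le:plane}
For each $L>0$ there is $R>1$ such that, if $G_1$ and $G_2$ are analytic in $\Sigma_R$ and $|G_1G_2-F|\le1/R$ there, then
$$
\int_{\Sigma_R}\big(|G_1|^{p_1}+|G_2|^{p_2}\big)w\,dx\,dy>L.
$$
\end{lem}

\begin{proof}
Otherwise Montel's theorem and Fatou's lemma yield entire functions with $G_1G_2=F$ for which the integral over the plane is finite. By the sub-mean value inequality they have order at most $2$. By Hadamard's theorem, after interchanging the indices if necessary,
$$
G_1(\zeta)=\zeta\exp\Big(-\frac p{p_1}\zeta^2+P(\zeta)\Big),\qquad G_2(\zeta)=\exp\Big(-\frac p{p_2}\zeta^2-P(\zeta)\Big)
$$
for a polynomial $P$. By Fubini's theorem there is $x$ such that the real polynomial $u(y)=\re P(x+iy)$ satisfies
$$
\int_0^\infty\big(y^{p_1}e^{p_1u(y)}+e^{-p_2u(y)}\big)\frac{dy}{(1+y)^s}<\infty.
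$$
This forces $u$ to be constant. But then the integral diverges, because $p_1-s\ge-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nofact}]
The functions $F_n(\zeta)=n\sin(\zeta/n)\cos^{2n^2}(\zeta/n)$ tend to $F$ locally uniformly, and $|F_n|$ has period $\pi n$. Fix $R$. From $|\cos(x+iy)|^2=1-\sin^2x+\sinh^2y$ we get, for large $n$,
$$
|F_n(\zeta)|\le4|\zeta|e^{y^2-4x^2/\pi^2},\quad|x|\le\pi n/2,\ |y|\le R.
$$
Since $s>1+p$, there is a constant $C_0$, independent of $R$, such that for large $n$
\begin{equation}\label{eq:Fn}
\int_{-R}^R\int_{-\pi n}^{\pi n}|F_n|^pw\,dx\,dy\le C_0.
\end{equation}

For $k\ge1$ let $R_k$ be given by Lemma~\ref{le:plane} with $L=4^k$. Put $t_k=1-2^{-k}$ and $\varrho_k=(t_k+t_{k+1})/2$. Choose $n_k>R_k$ so large that \eqref{eq:Fn} holds with $R=R_k$, that $|F_{n_k}-F|\le1/(2R_k)$ on $\Sigma_{R_k}$, and that the substitution $z=\varrho_ke^{i\zeta/n_k}$ maps
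$$
\Pi_k=\{\zeta:|x|\le\pi n_k,\ |y|\le R_k\}
$$
onto a closed annulus $\Omega_k\subset\{t_k<|z|<t_{k+1}\}$. Under this substitution $F_{n_k}(\zeta)$ becomes a Laurent polynomial $g_k(z)$. Take a decreasing sequence with $0<\e_k\le1/(2R_k)$ and $\e_k^p\int_{\Pi_k}w\,dx\,dy\le1$.

Choose integers $N_k$ successively so large that $P_k(z)=(z/t_k)^{N_k}g_k(z)$ is a polynomial, that for $k\ge2$ we have $|P_k|\le2^{-k}\e_k$ on the convex hull of $\Omega_{k-1}$, and that
$$
1+|P_1+\dots+P_{k-1}|\le\tfrac12\e_k|z/t_k|^{N_k}\quad\text{on }\Omega_k.
$$
Then $f=\sum_kP_k$ is analytic in $\D$, and
\begin{equation}\label{eq:approx}
\big|(t_k/z)^{N_k}f(z)-F_{n_k}(\zeta)\big|\le\e_k,\quad\zeta\in\Pi_k.
\end{equation}
Let $\om$ vanish outside the annuli, and define it on $\Omega_k$ by
$$
\om(z)\,dA(z)=2^{-k}|t_k/z|^{pN_k}w(y)\,dx\,dy.
$$
Since $y$ depends only on $|z|$ and $0<\om(\Omega_k)\le2^{-k}$, this is a radial weight. By \eqref{eq:Fn} and \eqref{eq:approx}, $\int_{\Omega_k}|f|^p\om\,dA\lesssim2^{-k}$, so $f\in A^p_\om$.

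Let $f=f_1f_2$ with $f_1,f_2\in\Hcal(\D)$. The functions
$$
G_j(\zeta)=f_j(\varrho_ke^{i\zeta/n_k})\exp\left(-\frac{pN_k}{p_j}\Big(\log\frac{\varrho_k}{t_k}+\frac{i\zeta}{n_k}\Big)\right),\quad j=1,2,
$$
are analytic in $\Sigma_{R_k}$, and $|G_1G_2-F|\le1/R_k$ there by \eqref{eq:approx}. Since $|G_j|^{p_j}=|f_j|^{p_j}|t_k/z|^{pN_k}$, Lemma~\ref{le:plane} gives
$$
\|f_1\|_{L^{p_1}_\om}^{p_1}+\|f_2\|_{L^{p_2}_\om}^{p_2}\ge2^{-k}4^k
$$
for every $k$. Hence one of the two norms is infinite.
\end{proof}

\end{document}
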